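# Duality of Gauss–Thakur sums for Anderson modules of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassil and Papanikolas proved a matrix duality between Gauss–Thakur sums and dual Gauss–Thakur sums of prime modulus, for Drinfeld $\mathbb F_q[\theta]$-modules over $\mathbb C_\infty$. We prove this duality in every dimension, for every coefficient ring, over every base field, and for every modulus with finite torsion. The module need not be abelian or uniformizable. We then extend to every dimension the analytic theorems of Poonen and Ferraro that underlie their work. In particular, an Anderson module is uniformizable if and only if Poonen's pairing identifies the kernel of its adjoint exponential with the Pontryagin dual of its period lattice.

## 1. Introduction

Let $A$ be the ring of functions regular away from a closed point $\infty$ on a smooth projective geometrically connected curve over $\mathbb F_q$. Let $K\subset K_\infty\subset\mathbb C_\infty$ have their usual meanings. Unlabelled tensor products are over $\mathbb F_q$.

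### 1.1. Previous results

The main theorem of Bassil and Papanikolas [BP, Theorem 1] is
$$\Gamma^*(\phi^*;a)\,\mathbf Q(\wp')\,\Gamma(\phi;b)=\mathbf P(\langle ab/\wp\rangle).\tag{1}$$
Here $\phi$ is a Drinfeld $\mathbb F_q[\theta]$-module over $\mathbb C_\infty$ and $\wp$ is prime. The matrices $\Gamma,\Gamma^*$ consist of twists of Gauss–Thakur sums and their duals, $\mathbf Q$ is diagonal, and $\mathbf P$ consists of multiplication coefficients of $\phi$ and its adjoint. A precursor for the Carlitz module is in [ABP, §5.4].

For Drinfeld modules over $\mathbb C_\infty$ and general $A$, Poonen [Po, Theorem 10] identified $\ker\exp^*$ with the Pontryagin dual of the period lattice. Ferraro [Fe, Theorems 6.4 and 7.18] constructed the universal dual special function and computed its pairing with all twists of the universal special function. See [HYY] for recent work on Pellarin's identity over arbitrary curves. These results concern dimension one.

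In higher dimension, Gazda and Maurischat [GM1] defined Gauss–Thakur sums of prime modulus. Huang and Papanikolas [HP] constructed Poonen pairings on $t$-module torsion in finite characteristic. For abelian Anderson modules, Hartl–Juschka [HJ] and Gazda–Maurischat [GM2] constructed a perfect pairing between the motive and the comotive.

### 1.2. The algebraic duality

Let $L\supset\mathbb F_q$ be any algebraically closed field. A superscript $(k)$ raises entries in $L$ to the power $q^k$. Put $R=L[\tau,\tau^{-1}]$, where $\tau x=x^q\tau$. Its skew field of fractions $D$ embeds in both $L((\tau))$ and $L((\tau^{-1}))$. Write $f_+$ and $f_-$ for the respective expansions of $f\in D$, and put
$$\Delta(f)=f_+-f_-=\sum_{k\in\mathbb Z}\Delta_k(f)\tau^k.$$
We apply this to matrices entrywise.

Let $E=L^{n\times1}$ and $E^*=L^{1\times n}$. A matrix $F=\sum F_k\tau^k\in\operatorname{Mat}_n(R)$ acts by
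$$F(v)=\sum F_kv^{(k)},\qquad F^*(w)=\sum (wF_k)^{(-k)}.$$
These are the natural actions on $R^{n\times1}/R^{n\times1}(1-\tau)$ and $R^{1\times n}/(1-\tau)R^{1\times n}$. If $F^*(w)=0$, then $wF=(1-\tau)h_w$ for a unique $h_w\in R^{1\times n}$. Following Elkies and Poonen (see [Po], [Go, §4.14]), for $v\in\ker F$ put
$$\langle w,v\rangle_F=h_w(v).$$
This lies in $\mathbb F_q$, since it is killed by $1-\tau$.

Let $\phi:A\to\operatorname{Mat}_n(L[\tau])$ be any $\mathbb F_q$-algebra homomorphism. Then $E$ and $E^*$ are $A$-modules through $a\cdot v=\phi_a(v)$ and $a\cdot w=\phi_a^*(w)$.

Let $\mathfrak n$ be a nonzero proper ideal and $B=A/\mathfrak n$. Since $B$ is a Frobenius algebra, we can fix a linear form $\ell:B\to\mathbb F_q$ such that $\ell(xy)$ is nondegenerate. Let $(b_s)$ and $(b_s^\vee)$ be dual bases for this form. For $v\in E[\mathfrak n]$ and $w\in E^*[\mathfrak n]$, define the *Gauss–Thakur sum* and the *dual Gauss–Thakur sum* by
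$$G(v)=\sum_s b_s^\vee\otimes b_s\cdot v,\qquad G^*(w)=\sum_s b_s^\vee\otimes b_s\cdot w.$$
They are a column and a row over $B\otimes L$. Twisting acts only on $L$.

For prime $\mathfrak n$ and $\ell=\operatorname{Tr}$, these are the usual sums $-\sum_{z\in B^\times}z^{-1}\otimes z\cdot v$ and $-\sum_{z\in B^\times}z^{-1}\otimes z\cdot w$; see §5.

**Theorem A.** *Assume that $E[\mathfrak n]$ is finite. Let $c\in\mathfrak n^{-1}$ generate $\mathfrak n^{-1}/A$.*

1. *There is a nonzero $a\in\mathfrak n$ with $E[a]$ finite. For such $a$ we have $\phi_a\in\operatorname{GL}_n(D)$, so $\phi_x=\phi_{ax}\phi_a^{-1}$ is defined for $x\in\mathfrak n^{-1}$. The $B$-modules $E^*[\mathfrak n]$ and $E[\mathfrak n]$ are finite projective. They have a perfect $B$-bilinear pairing $[\ ,\ ]$ with values in $B$, independent of $a$, characterized by*
$$\ell\big([w,(ac)\cdot u]\big)=\langle w,u\rangle_{\phi_a}\qquad(u\in E[a]).$$

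2. *Let $v_i\in E[\mathfrak n]$ and $w_i\in E^*[\mathfrak n]$ be finite dual families, meaning that $w=\sum_i[w,v_i]\cdot w_i$ for all $w\in E^*[\mathfrak n]$. Then, for all $x,y\in A$ and $j,k\in\mathbb Z$,*
$$(\ell\otimes1)\sum_iG(x\cdot v_i)^{(j)}\,G^*(y\cdot w_i)^{(k)}=\Delta_{k-j}(\phi_{xyc})^{(j)}.\tag{2}$$
*Moreover, lifting the $b_s$ to $A$,*
$$\sum_iG(v_i)\,G^*(w_i)^{(k)}=\sum_sb_s^\vee\otimes\Delta_k(\phi_{b_sc}).\tag{3}$$

Dual families exist by projectivity. In the free case one can take dual bases.

The finiteness hypothesis is needed even to define $\phi_c$. It holds for every Anderson module when $\mathfrak n$ is prime to the characteristic, and for every abelian Anderson module with no condition on $\mathfrak n$. Identity (1) is a special case of (2), as we check in §5.

### 1.3. The analytic duality

Now let $L=\mathbb C_\infty$ and let $\phi$ be an *Anderson module*: the constant coefficient $\partial a$ of $\phi_a$ differs from the scalar $a$ by a nilpotent matrix. It is *abelian* if $\mathbb C_\infty[\tau]^{1\times n}$ is finitely generated over $A\otimes\mathbb C_\infty$, with $A$ acting on the right through $\phi$.

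Give matrices the maximum norm. A series $f=\sum_{k\ge0}f_k\tau^k$ is *entire* if $|f_k|^{1/q^k}\to0$. Equivalently, $f=\sum\tau^ky_k$ with $y_k\to0$. The formulas for $f(v)$ and $f^*(w)$ then converge everywhere.

Let $\exp=\sum e_k\tau^k$ be the entire series with $e_0=1$ and $\phi_a\exp=\exp\,\partial a$ [An, §2]. Let $\log=\sum l_k\tau^k$ be its formal inverse. Put
$$\Lambda=\ker\exp,\qquad Z=\ker\exp^*,\qquad\widehat\Lambda=\operatorname{Hom}_{\mathbb F_q}(\Lambda,\mathbb F_q),$$
where $\widehat\Lambda$ has the topology of pointwise convergence. We write $c\lambda$ for $(\partial c)\lambda$.

For $w\in Z$ there is a unique entire row $H_w$ with $(1-\tau)H_w=w\exp$ (see §4.1). This defines the *Poonen map*
$$\mathcal P:Z\to\widehat\Lambda,\qquad w\mapsto H_w|_\Lambda.$$

**Theorem B.** *For any Anderson $A$-module over $\mathbb C_\infty$, abelian or not, the following are equivalent:*

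- (i) *$\exp$ is surjective;*
- (ii) *every torsion point of $E$ lies in the image of $\exp$;*
- (iii) *$\mathcal P$ is injective;*
- (iv) *$\mathcal P$ is an isomorphism of topological $A$-modules.*

*Suppose they hold, and put $\mathbf e^*=\mathcal P^{-1}$. Let $(\lambda_\alpha)$ be an $\mathbb F_q$-basis of $\Lambda$, with coordinate forms $\lambda_\alpha^*$, and put $z_\alpha=\mathbf e^*(\lambda_\alpha^*)$. Then $z_\alpha\to0$, and the following hold.*

**(a) Pairing identity.** *For all $c\in K$ and $k\in\mathbb Z$,*
$$\sum_\alpha\exp(c\lambda_\alpha)\,z_\alpha^{(k)}=\Delta_k(\phi_c).$$
*If $\phi$ is abelian, both maps $c\mapsto(\phi_c)_\pm$ extend continuously to $K_\infty$, and the identity holds for all $c\in K_\infty$.*

**(b) Universality.** *For every discrete $A$-module $N$, the map $f\mapsto\mathbf e^*\circ\widehat f$ is a bijection*
$$\operatorname{Hom}_A(\Lambda,N)\to\operatorname{Hom}^{\rm cont}_A(\widehat N,E^*).$$
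*Thus $\zeta=\sum\lambda_\alpha\otimes z_\alpha$ is the universal dual special function in Ferraro's sense.*

**(c) Interpolation.** *Let $\mathfrak n,c$ be as in Theorem A, and let $\varpi_i\in\Lambda$ lift a $B$-basis of $\Lambda/\mathfrak n\Lambda$. Let $(w_i)$ be dual to the basis $v_i=\exp(c\varpi_i)$ of $E[\mathfrak n]$. Then the image of $\zeta$ in $(\Lambda/\mathfrak n\Lambda)\otimes E^*$ is $\sum_i\varpi_iG^*(w_i)$.*

**(d) Lattice sums.** *There is a $\mathbb C_\infty$-linear form $\mu$ on $\mathbb C_\infty^n$ that is injective on $K_\infty\Lambda$. For any such $\mu$, let $\exp_\mu$ be the exponential of the lattice $\mu(\Lambda)$. Then $g=\exp_\mu\mu\log$ is entire, and*
$$\mathbf e^*(\chi)=-g^*\Big(\sum_{0\ne\lambda\in\Lambda}\frac{\chi(\lambda)}{\mu(\lambda)}\Big)\qquad(\chi\in\widehat\Lambda).$$

### 1.4. What is new

To my knowledge, formulas (2) and (3) are new for $n\ge2$, and also in finite characteristic. For Drinfeld modules over $\mathbb C_\infty$ they can be extracted from [Fe, Theorem 7.18].

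For Drinfeld modules, Theorem B is due to Poonen and Ferraro, with (c) proved for primes of $\mathbb F_q[\theta]$ in [BP]. The new content is the criterion (iii)–(iv) and statements (a)–(d) in arbitrary dimension. I recall that Ferraro's thesis raises the higher-dimensional question and studies Carlitz tensor powers, but I have not verified this. I do not claim (i)⇔(ii) as new: the abelian case goes back to [An, Theorem 4], and [Ma2, §8] has closely related non-abelian results.

The argument runs in the opposite direction to [BP]. We first prove the finite identity algebraically, and then deduce the analytic theory from it.

## 2. The two expansions of an inverse

The two-sided formal series in $\tau$ form an $R$-bimodule. The map $\Delta$ is a bimodule map that kills $R$. Put $\delta=\sum_{k\in\mathbb Z}\tau^k$. Then
$$\Delta\big((1-\tau)^{-1}\big)=\delta,\qquad \tau\delta=\delta\tau=\delta.$$
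For $v\in E$, $w\in E^*$ and matrices $F,F'$ over $R$, it follows that
$$v\delta w=\sum_kvw^{(k)}\tau^k,\qquad F\,(v\delta w)\,F'=F(v)\,\delta\,F'^*(w).\tag{4}$$

**Lemma 1 (Moore).** *Let $v_1,\dots,v_m\in E$ be $\mathbb F_q$-independent. If $\gamma_i\in L$ and $\sum\gamma_iv_i^{(k)}=0$ for all $k\in\mathbb Z$, then all $\gamma_i$ vanish. Consequently $v\otimes w\mapsto v\delta w$ is injective on $E\otimes E^*$.*

*Proof.* Take a nonzero solution $(\gamma_i)$ of minimal support, with one coordinate equal to $1$. Then $(\gamma_i^q-\gamma_i)$ is a solution of smaller support. So all $\gamma_i$ lie in $\mathbb F_q$, a contradiction. For the last assertion, $\sum v_i\delta w_i=0$ gives $\sum v_i^{(-k)}w_i=0$ for all $k$, so all $w_i$ vanish. ∎

**Proposition 2.** *Let $F\in\operatorname{Mat}_n(R)$ have finite kernel $V\subset E$, and put $W=\ker F^*$. Then $F\in\operatorname{GL}_n(D)$, the maps $F$ and $F^*$ are surjective, and $\langle\ ,\ \rangle_F$ is perfect. For dual $\mathbb F_q$-bases $(v_i)$ of $V$ and $(w_i)$ of $W$,*
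$$\Delta(F^{-1})=\sum_iv_i\,\delta\,w_i.\tag{5}$$
*If $F'\in\operatorname{Mat}_n(R)$ commutes with $F$, then $\langle F'^*(w),v\rangle_F=\langle w,F'(v)\rangle_F$.*

*Proof.* The ring $R$ is left and right Euclidean. Hence $F=U\operatorname{diag}(f_1,\dots,f_n)U'$ with $U,U'\in\operatorname{GL}_n(R)$. Since $V$ is finite, no $f_j$ is zero. Up to a power of $\tau$, each has the form
$$f=a_0+\dots+a_d\tau^d,\qquad a_0a_d\ne0.$$
Both $f$ and $f^*$ are surjective on $L$ and have kernels of dimension $d$. This proves invertibility, surjectivity, and $\dim V=\dim W$.

Fix a basis $(v_i)$ of $V$. We claim that every column $Y$ of two-sided series with $FY=0$ has the form $\sum v_i\delta\gamma_i$, with $\gamma_i\in L$. By (4) and the diagonal form, it suffices to treat $F=f$. For $Y=\sum\tau^ky_k$, the equation $fY=0$ is the recurrence
$$\sum_{j=0}^da_j^{(-k)}y_{k-j}=0\qquad(k\in\mathbb Z).$$
Its solution space has dimension $d$ over $L$. The $d$ solutions $v_i\delta$ are independent by Lemma 1, which proves the claim.

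We have $F\Delta(F^{-1})=\Delta(1)=0$. Applying the claim to each column gives $\Delta(F^{-1})=\sum v_i\delta w_i$ for some $w_i\in E^*$. Also $\Delta(F^{-1})F=0$, so $w_i\in W$ by (4) and Lemma 1.

For $w\in W$, apply $\Delta$ to $h_wF^{-1}=(1-\tau)^{-1}w$. This gives $\sum h_w(v_i)\delta w_i=\delta w$, and hence
$$w=\sum_i\langle w,v_i\rangle_F\,w_i.$$
So the $w_i$ span $W$. They form a basis because $\dim W=\dim V$, and the last formula says that this basis is dual to $(v_i)$.

Finally, if $F'$ commutes with $F$, then $F'\Delta(F^{-1})=\Delta(F^{-1})F'$. By Lemma 1,
$$\sum F'(v_i)\otimes w_i=\sum v_i\otimes F'^*(w_i).$$
This is the last assertion. ∎

## 3. Proof of Theorem A

**The torsion modules.** For nonzero ideals $\mathfrak a,\mathfrak b$, two generators of $\mathfrak a$ define a map $E[\mathfrak{ab}]\to E[\mathfrak b]^2$ with kernel $E[\mathfrak a]$. So every $E[\mathfrak n^h]$ is finite. Some power of $\mathfrak n$ is principal, which provides $a$. Fix any nonzero $a\in\mathfrak n$ with $E[a]$ finite, and put $b=ac\in A$. Proposition 2 applies to $\phi_a$.

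The module $E[a^\infty]$ is $a$-divisible. It is the direct sum of its primary components at the primes dividing $a$, so it is divisible, hence injective over $A$. Therefore $E[\mathfrak n]=\operatorname{Hom}_A(B,E[a^\infty])$ is injective over the Frobenius algebra $B$, and hence projective.

Multiplication by $b$ embeds $B$ in $A/aA$. Injectivity of $E[a^\infty]$ then gives $b\cdot E[a]=E[\mathfrak n]$. The same arguments apply to $E^*$.

**The pairing.** For $u'\in E^*[a]$ and $u\in E[a]$, set
$$\beta(b\cdot u',b\cdot u)=\langle b\cdot u',u\rangle_{\phi_a}=\langle u',b\cdot u\rangle_{\phi_a}.$$
The two expressions show that $\beta$ is well defined on $E^*[\mathfrak n]\times E[\mathfrak n]$ and nondegenerate on both sides. It satisfies $\beta(x\cdot w,v)=\beta(w,x\cdot v)$. Thus the rule
$$\ell(x[w,v])=\beta(w,x\cdot v)\qquad(x\in B)$$
defines a perfect $B$-bilinear pairing, the only one with $\ell\circ[\ ,\ ]=\beta$.

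Let $(u_m)$ and $(u'_m)$ be dual $\mathbb F_q$-bases of $E[a]$ and $E^*[a]$. By (5) and Lemma 1, $\Delta(\phi_c)$ corresponds to the tensor
$$T=\sum_m b\cdot u_m\otimes u'_m=\sum_m u_m\otimes b\cdot u'_m.$$
These two expressions show that $T\in E[\mathfrak n]\otimes E^*[\mathfrak n]$. Contracting its first factor with $\beta(w,\cdot)$ gives $\sum\langle w,u_m\rangle_{\phi_a}u'_m=w$. So $T$ is the tensor inverse to $\beta$. Since $T$ depends only on $\phi_c$, the pairing is independent of $a$. This proves part 1.

**The identities.** Contracting $\sum_{i,s}b_s\cdot v_i\otimes b_s^\vee\cdot w_i$ with $\beta(w,\cdot)$ gives
$$\sum_{i,s}\ell(b_s[w,v_i])\,b_s^\vee\cdot w_i=\sum_i[w,v_i]\cdot w_i=w.$$
This tensor therefore equals $T$. By (4),
$$\Delta(\phi_{xyc})=\phi_x\Delta(\phi_c)\phi_y=\sum_{i,s}(xb_s\cdot v_i)\,\delta\,(yb_s^\vee\cdot w_i).\tag{6}$$

Identify $B\otimes B$ with $\operatorname{End}_{\mathbb F_q}(B)$ by $y\otimes z\mapsto\ell(y\,\cdot)z$. Then $\sum b_s^\vee\otimes b_s$ is the identity. It is therefore independent of the basis, and so symmetric. Its products with $x\otimes1$ and $1\otimes x$ agree, since both represent multiplication by $x$. Thus
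$$G^*(w)=\sum_s b_s\otimes b_s^\vee\cdot w,\qquad G(x\cdot v)=(x\otimes1)G(v).$$
The first equality gives
$$(\ell\otimes1)\big(G(v)^{(j)}G^*(w)^{(k)}\big)=\sum_s(b_s\cdot v)^{(j)}(b_s^\vee\cdot w)^{(k)}.$$
Now take the coefficient of $\tau^{k-j}$ in (6) and twist it $j$ times. This proves (2).

Every $z\in B\otimes L$ equals $\sum_sb_s^\vee\otimes(\ell\otimes1)(b_sz)$. So (2), with $x=b_s$, $y=1$ and $j=0$, gives (3). ∎

## 4. Proof of Theorem B

For $a\ne0$ the matrix $\partial a$ is invertible. So $\phi_a$ is étale, $E[a]$ is finite, and Proposition 2 applies to $\phi_a$.

### 4.1. The Poonen map

For any $w\in E^*$, put
$$H_w=(1-\tau)_+^{-1}\,w\exp=\sum_{k\ge0}\tau^k\sum_{j\le k}(we_j)^{(-j)}.$$
The inner sums tend to $\exp^*(w)$. Hence $H_w$ is entire exactly when $w\in Z$. In that case $H_w(\Lambda)\subset\mathbb F_q$.

Write $w\phi_a=a\cdot w+(1-\tau)m$, with $m\in\mathbb C_\infty[\tau]^{1\times n}$. Multiplying on the right by $\exp$ gives
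$$H_w\,\partial a=H_{a\cdot w}+m\exp.\tag{7}$$
Thus $\exp^*(a\cdot w)=\exp^*(w)\,\partial a$. So $Z$ is an $A$-submodule containing all torsion of $E^*$, and (7) shows that $\mathcal P$ is $A$-linear. For $w\in E^*[a]$, equation (7) also gives
$$\mathcal P(w)(\lambda)=\langle w,\exp(a^{-1}\lambda)\rangle_{\phi_a}.\tag{8}$$

Since $\exp$ is entire, $\|w\|:=\sup_j|we_j|^{1/q^j}$ tends to $0$ as $w\to0$. So $\exp^*$ is continuous and $Z$ is closed. If $w\in Z$, $\lambda\in\Lambda$ and $\|w\|\,|\lambda|<1$, then $|H_w(\lambda)|<1$, which forces $H_w(\lambda)=0$. Hence $\mathcal P$ is continuous.

### 4.2. Choosing a parameter

For a matrix over $\mathbb C_\infty((\tau^{-1}))$, let $\deg$ be the largest exponent of $\tau$ that occurs. The abelian case of the next lemma is known [Ma1, GM2], as is the finiteness of rank used in its proof [Ma2].

**Lemma 3.** *There is a nonconstant $t\in A$ such that $\partial t$ is scalar and $\deg(\phi_t^{-m})_-$ is bounded above for $m\ge0$. If $\phi$ is abelian, one can arrange that these degrees tend to $-\infty$.*

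*Proof.* Take a nonconstant $u\in A$. Replacing it by $u^{q^s}$ with $q^s\ge n$ makes $\partial u$ scalar. Make $M=\mathbb C_\infty[\tau]^{1\times n}$ a $\mathbb C_\infty[X]$-module, with scalars acting on the left and $X$ acting by right multiplication by $\phi_u$.

If $h$ rows of degree at most $d$ are independent over $\mathbb C_\infty[X]$, a dimension count gives
$$h(N+1)\le n(d+N\deg\phi_u+1)\qquad(N\ge0).$$
So $M$ has rank at most $n\deg\phi_u$.

Let $M_j$ be the submodule generated by the rows of degree less than $j$. For some $j$, the quotient $M_{j+1}/M_j$ is killed by a nonzero $f\in\mathbb C_\infty[X]$. Applying $\tau^i$ shows that $f^{(i)}$ kills $M_{j+i+1}/M_{j+i}$. In the abelian case, choose $j$ with $M_j=M$ and take $f=1$.

Choose a nonconstant $P\in\mathbb F_q[X]$ prime to $f$. It is then prime to every $f^{(i)}$. Put $t=P(u)$. Every element of $M/M_j$ is killed by a product $\prod(X-\xi)$ with all $P(\xi)\ne0$. It is therefore killed by $\prod(1-P(X)/P(\xi))$, which is a polynomial in $P$ with constant term $1$.

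The module $M_j$ is finitely generated over $\mathbb C_\infty[P]$, say by rows of degree less than $J$. Applying the preceding paragraph to the rows of $\tau^JI_n$ gives a finite relation
$$\sum_{i\ge0}\gamma_i\tau^J\phi_t^i=\sum_{i\ge0}U_i\phi_t^i,\qquad \gamma_i\in\mathbb C_\infty,\quad\gamma_0=1,\quad\deg U_i<J.$$
In the abelian case we can take $\gamma_i=0$ for $i>0$.

The matrix $\tau^J-U_0$ has an inverse of degree $-J$ over $\mathbb C_\infty((\tau^{-1}))$. Hence $1=\sum_{i=1}^{i_0}C_i\phi_t^i$ with $\deg C_i\le0$, and with $\deg C_i<0$ in the abelian case. Both assertions now follow by induction from
$$(\phi_t^{-m})_-=\sum_{i=1}^{i_0}C_i(\phi_t^{i-m})_-.\qquad∎$$

Fix this $t$, and write $\partial t=\theta$, so that $|\theta|>1$.

We recall why $\Lambda$ is finitely generated over $\mathbb F_q[\theta]$. It is discrete because $\exp$ is an isometry near $0$. The quotient $\Lambda/\theta\Lambda$ embeds in $E[t]$, so it has a finite set $S$ of representatives. Starting from any period, repeatedly subtract its representative and divide by $\theta$. The resulting periods approach the compact set $\sum_{s\in S}\mathbb F_q[[1/\theta]]s$. A fixed small neighbourhood of this set contains only finitely many periods. These periods and $S$ generate $\Lambda$.

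Let $\pi_1,\dots,\pi_r$ be an $\mathbb F_q[\theta]$-basis of $\Lambda$. By discreteness, it is linearly independent over $\mathbb F_q((1/\theta))$. Let $\Omega$ be the $n\times r$ matrix whose columns are the Anderson generating functions
$$\omega_i=\sum_{m\ge0}\exp(\theta^{-m-1}\pi_i)X^m=\sum_{j\ge0}\frac{e_j\pi_i^{(j)}}{\theta^{q^j}-X}.\tag{9}$$

Let $\mathcal O\subset\mathbb C_\infty[[X]]$ be the ring of series with radius of convergence greater than $1$. By Weierstrass preparation, every nonzero element is a unit times a unique monic polynomial with all roots in the closed unit disc. So $\mathcal O$ is a principal ideal domain. Twisting coefficients is an automorphism of $\mathcal O$, and $\Omega$ has entries in $\mathcal O$.

**Lemma 4.** *For every $k_0$, the rows of the matrices $\Omega^{(-k)}$ with $k\ge k_0$ generate $\mathcal O^{1\times r}$.*

*Proof.* Let $\mathcal M$ be their span. The chain $\mathcal M\subset\mathcal M^{(1)}\subset\cdots$ stabilizes, so $\mathcal M=\mathcal M^{(1)}$. Thus $\mathcal M$ contains the rows of every twist of $\Omega$.

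Suppose $\mathcal M\ne\mathcal O^{1\times r}$. The annihilator of the quotient is a proper ideal fixed by twisting. It is either zero or generated by a nonconstant polynomial in $\mathbb F_q[X]$. In both cases it lies in $(X-\varepsilon)$ for some $\varepsilon\in\overline{\mathbb F}_q$. By Nakayama's lemma there is a nonzero $\gamma\in\mathbb C_\infty^r$ with
$$\sum_i\gamma_i\,\omega_i^{(k)}(\varepsilon)=0\qquad(k\in\mathbb Z).$$

Let $d$ be the degree of $\varepsilon$ over $\mathbb F_q$. Write $\varepsilon^m=\sum_{h=0}^{d-1}a_{mh}\varepsilon^h$ with $a_{mh}\in\mathbb F_q$, and put $x_h=\sum_ma_{mh}\theta^{-m-1}$. Then
$$\omega_i^{(k)}(\varepsilon)=\sum_{h=0}^{d-1}\varepsilon^h\exp(x_h\pi_i)^{(k)}.$$
The $x_h$ are $\mathbb F_q$-independent and have absolute value less than $1$. So no nontrivial $\mathbb F_q$-combination of the $x_h\pi_i$ lies in $\Lambda$, and the vectors $\exp(x_h\pi_i)$ are $\mathbb F_q$-independent. Lemma 1 gives $\gamma_i\varepsilon^h=0$ for all $i,h$. Taking $h=0$ gives a contradiction. ∎

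### 4.3. Continuing the logarithm

Assume (ii) throughout this subsection. Then $\lambda\mapsto\exp(\theta^{-N}\lambda)$ identifies $\Lambda/\theta^N\Lambda$ with $E[t^N]$. By (8) and Proposition 2, $\mathcal P$ identifies $E^*[t^N]$ with the dual of $\Lambda/\theta^N\Lambda$.

Use the basis $\lambda_\alpha=\theta^m\pi_i$, indexed by $\alpha=(i,m)$. There is a unique $t$-power torsion point $z_\alpha\in E^*$ with $\mathcal P(z_\alpha)=\lambda_\alpha^*$.

**Lemma 5.** *We have $z_\alpha\to0$. There is an integer $\kappa\ge0$ such that $|\lambda_\alpha|\,|z_\alpha|^{q^\kappa}\to0$ and*
$$l_k=\sum_\alpha\lambda_\alpha z_\alpha^{(k)}\qquad(k\ge\kappa).$$

*Proof.* Formula (5) for $\phi_t^N$ reads
$$\Delta_k(\phi_t^{-N})=\sum_i\sum_{m<N}\exp(\theta^{m-N}\pi_i)\,z_{i,m}^{(k)}.$$
Let $\Psi$ be the $r\times n$ matrix with rows $\sum_mz_{i,m}X^m$. Then, as formal power series,
$$\Omega\Psi^{(k)}=\sum_{N\ge1}\Delta_k(\phi_t^{-N})X^{N-1}.$$
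By Lemma 3, there is $k_0\ge0$ such that no $(\phi_t^{-N})_-$ contributes when $k\ge k_0$. Also $(\phi_t^{-N})_+=\exp\,\theta^{-N}\log$. Therefore
$$\Omega\Psi^{(k)}=\sum_{j=0}^k\frac{e_j\,l_{k-j}^{(j)}}{\theta^{q^j}-X}\qquad(k\ge k_0).\tag{10}$$

Twisting by $-k$ shows that $\Omega^{(-k)}\Psi$ has entries in $\mathcal O$ for all $k\ge k_0$. By Lemma 4, so does $\Psi$. Hence $|z_{i,m}|\le C\eta^{-m}$ for some $C>0$ and $\eta>1$.

Choose $\kappa\ge k_0$ with $\eta^{q^\kappa}>|\theta|$. This gives both limits. For $k\ge\kappa$, the series $\Psi^{(k)}$ converges at $X=\theta$. By (9), so does $(\theta-X)\omega_i$, with value $\pi_i$. Multiply (10) by $\theta-X$ and evaluate at $\theta$ to obtain the formula for $l_k$. ∎

Related formulas for logarithms of abelian modules appear in [Ch] and [GG]. The next proof uses the idea of continuing logarithms by Artin–Schreier equations, as in Furusho [Fu] and Chen [Ch].

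**Lemma 6.** *If $h$ is an entire row or matrix vanishing on $\Lambda$, then $h\log$ is entire. Moreover, $\exp$ is surjective.*

*Proof.* Fix $\rho>0$. Choose a finite set $I$ such that $|z_\alpha|\rho\le1/2$ for $\alpha\notin I$. Put
$$\mathcal L=\log-\sum_{\alpha\in I}\lambda_\alpha(1-\tau)_+^{-1}\tau^\kappa z_\alpha.$$
For $k\ge\kappa$, its $k$th coefficient is $\mathcal L_k=\sum_{\alpha\notin I}\lambda_\alpha z_\alpha^{(k)}$. Thus
$$|\mathcal L_k|\rho^{q^k}\le2^{q^\kappa-q^k}\sup_\alpha|\lambda_\alpha|(|z_\alpha|\rho)^{q^\kappa}\longrightarrow0.$$
So $\mathcal L$ converges on the closed ball of radius $\rho$.

Write $h=\sum h_j\tau^j$. The formal product $h\lambda_\alpha$ equals $u_\alpha(1-\tau)$, where the $k$th coefficient of $u_\alpha$ is
$$\sum_{j\le k}h_j\lambda_\alpha^{(j)}=-\sum_{j>k}h_j\lambda_\alpha^{(j)}.$$
This equality uses $h(\lambda_\alpha)=0$, and it shows that $u_\alpha$ is entire. We obtain
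$$h\log=h\mathcal L+\sum_{\alpha\in I}u_\alpha\tau^\kappa z_\alpha.\tag{11}$$
The right side converges on the ball of radius $\rho$. Since $\rho$ is arbitrary, $h\log$ is entire.

Now take $h=\exp$ and $|y|\le\rho$. For $\alpha\in I$, choose $x_\alpha\in\mathbb C_\infty$ with $x_\alpha-x_\alpha^q=(z_\alpha y)^{q^\kappa}$. Evaluating (11) at $y$ gives
$$y=\exp\Big(\mathcal L(y)+\sum_{\alpha\in I}\lambda_\alpha x_\alpha\Big),$$
where the $x_\alpha$ act as scalars. So $\exp$ is surjective. ∎

### 4.4. The equivalences

The implications (i)⇒(ii) and (iv)⇒(iii) are trivial. Lemma 6 gives (ii)⇒(i).

Assume (iii). Then $\mathcal P$ embeds $E^*[a]$ in the dual of $\Lambda/a\Lambda$, for every $a\ne0$. By Proposition 2,
$$\#E[a]=\#E^*[a]\le\#(\Lambda/a\Lambda).$$
So the injection $\exp:a^{-1}\Lambda/\Lambda\to E[a]$ is surjective. This proves (ii).

Assume (ii). If $\mathcal P(w)=0$, Lemma 6 shows that $H_w\log=\sum_{k\ge0}\tau^kw$ is entire. This forces $w=0$, so $\mathcal P$ is injective. Since $z_\alpha\to0$ and $Z$ is closed,
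$$\chi\longmapsto\sum_\alpha\chi(\lambda_\alpha)z_\alpha\tag{12}$$
is a continuous map $\widehat\Lambda\to Z$. It is a right inverse of $\mathcal P$, because $\mathcal P$ is continuous. This proves (iv).

### 4.5. Statements (a)–(d)

Now let $(\lambda_\alpha)$ be any basis of $\Lambda$. We have $\lambda_\alpha^*\to0$ in $\widehat\Lambda$. By continuity, $z_\alpha\to0$ and (12) still describes $\mathbf e^*$.

**(a)** Let $c=b/a$ with $a,b\in A$. Choose dual bases $(u_m)$ of $E[a]$ and $(u'_m)$ of $E^*[a]$. By (8),
$$\exp(c\lambda)=\sum_m\mathcal P(u'_m)(\lambda)\;b\cdot u_m.$$
Using (12) and then (5), we get
$$\sum_\alpha\exp(c\lambda_\alpha)z_\alpha^{(k)}=\sum_m(b\cdot u_m)\,(u'_m)^{(k)}=\Delta_k(\phi_c).$$

We have $K_\infty=A\otimes_{\mathbb F_q[t]}\mathbb F_q((1/t))$. So $\partial$ extends continuously to $K_\infty$, as does each coefficient of $(\phi_c)_+=\exp\,\partial c\,\log$. In the abelian case, $(\phi_t^{-1})_-$ is topologically nilpotent by Lemma 3. Hence $c\mapsto(\phi_c)_-$ extends to a continuous homomorphism $K_\infty\to\operatorname{Mat}_n(\mathbb C_\infty((\tau^{-1})))$.

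The set $\exp(K_\infty\Lambda)$ is compact, so the series in (a) converges uniformly in $c$. Both sides are therefore continuous, and the identity extends by density.

**(b)** Let $C\subset E^*$ be a compact $A$-submodule. Then $\exp^*(C)$ is bounded and stable under multiplication by $\theta$. So it is zero, and $C\subset Z$. Thus every continuous $A$-linear map $\widehat N\to E^*$ factors through $Z\cong\widehat\Lambda$. Pontryagin duality gives the assertion.

**(c)** The map $\lambda\mapsto\exp(c\lambda)$ identifies $\Lambda/\mathfrak n\Lambda$ with $E[\mathfrak n]$. By (8) and Theorem A,
$$\mathcal P(w)(\lambda)=\ell\big([w,\exp(c\lambda)]\big)\qquad(w\in E^*[\mathfrak n]).\tag{13}$$
So the forms $\mathcal P(b_s\cdot w_i)$ are dual to the $\mathbb F_q$-basis $b_s^\vee\varpi_i$ of $\Lambda/\mathfrak n\Lambda$. By (12), the coefficient of $b_s^\vee\varpi_i$ in the image of $\zeta$ is $b_s\cdot w_i$. This is the assertion.

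**(d)** Let $L_0$ be the field generated over $\mathbb F_q((1/\theta))$ by the coordinates of the $\pi_i$. No finitely generated extension of $\mathbb F_q((1/\theta))$ contains $\overline{\mathbb F}_q$, so $[\mathbb C_\infty:L_0]=\infty$. A linear form whose coefficients are independent over $L_0$ is injective on $L_0^n\supset K_\infty\Lambda$. This proves that $\mu$ exists.

For any $\mu$ as in the statement, $\mu(\Lambda)$ is an $\mathbb F_q[\theta]$-lattice in $\mathbb C_\infty$. The entire row $\exp_\mu\mu$ vanishes on $\Lambda$, so $g$ is entire by Lemma 6.

Put $\xi=-\sum_{\lambda\ne0}\chi(\lambda)/\mu(\lambda)$. The one-dimensional results [Po, Theorem 10] and [Fe, Proposition 5.18] say that there is an entire $h$ with
$$(1-\tau)h=\xi\exp_\mu,\qquad h(\mu(\lambda))=\chi(\lambda)\quad(\lambda\in\Lambda).$$
Let $w=g^*(\xi)$. The partial-sum computation of §4.1 gives $\xi g-w=(1-\tau)m$ with $m$ entire. Multiplying on the right by $\exp$ yields $H_w=h\mu-m\exp$. So $w\in Z$ and $\mathcal P(w)=\chi$. ∎

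## 5. Two special cases

### 5.1. The theorem of Bassil and Papanikolas

Let $\mathfrak n$ be prime of degree $d$, and take $\ell=\operatorname{Tr}$. For $y\in B$,
$$-\sum_{z\in B^\times}\operatorname{Tr}(y/z)\,z=-\sum_{h=0}^{d-1}y^{q^h}\sum_{z\in B^\times}z^{1-q^h}=y.$$
Hence $\sum b_s^\vee\otimes b_s=-\sum_{z\in B^\times} z^{-1}\otimes z$, and $G,G^*$ are the usual sums. The map $\operatorname{Tr}\otimes1$ is summation over the $d$ evaluative characters $B\to L$.

Now take the setting of [BP], with $c=1/\wp$. By [BP, §5], their maps $\mathbf e_i^*$ have the following property: $\mathcal P(\mathbf e_i^*(x))(y\pi_j)$ is zero for $i\ne j$, and is the coefficient of $\theta^{-1}$ in $xy$ for $i=j$. For $x=\wp'/\wp$, this coefficient is $\operatorname{Tr}(y)$ by the residue theorem. So, by (13),
$$v_i=\exp(\pi_i/\wp),\qquad w_i=\mathbf e_i^*(\wp'/\wp)$$
are dual bases. The factor $\wp'$ accounts for $\mathbf Q(\wp')$.

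The series $\Delta(\phi_x)$ depends only on $x$ modulo $A$. For $|x|<1$, in the notation of [BP],
$$\Delta_m(\phi_x)=\begin{cases}\left\{{x\atop m}\right\}_\phi,&m\ge0,\\[4pt]-\left\{{x\atop -m}\right\}_{\phi^*},&m<0.\end{cases}$$
Thus (2), with $x=b$, $y=a$ and $j,k\ge0$, is exactly the $(k+1,j+1)$ entry of (1).

### 5.2. Tensor powers of the Carlitz module

Let $A=\mathbb F_q[t]$, let $\mathfrak n=(\wp)$ be squarefree, and take $c=1/\wp$ and $\ell=\operatorname{Tr}$. Write $\varepsilon$ for the class of $t$ in $B$. Euler's formula for the trace-dual basis of $b_s=\varepsilon^s$ is
$$\sum_sb_s^\vee X^s=\frac{\wp(X)}{\wp'(\varepsilon)(X-\varepsilon)}.$$
So (3) becomes
$$\sum_iG(v_i)G^*(w_i)^{(k)}=\frac{\Delta_k\big((\phi_t-\varepsilon)^{-1}\big)}{\wp'(\varepsilon)},$$
where the inverse is taken in $B\otimes\operatorname{Mat}_n(D)$.

For the $n$th tensor power of the Carlitz module, $\phi_t=\theta+N+E_{n1}\tau$. Here $N$ is the upper shift matrix and $E_{n1}$ is a matrix unit. Put $u=\varepsilon-\theta$. Since $(N+E_{n1}\tau)^{-1}=N^{\mathsf T}+E_{1n}\tau^{-1}$, the two expansions of $(\phi_t-\varepsilon)^{-1}$ have constant terms
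$$-\sum_{m\ge0}u^{-m-1}N^m\qquad\text{and}\qquad\sum_{m\ge0}u^m(N^{\mathsf T})^{m+1}.$$
The torsion has rank one. For dual generators $v,w$, the coordinates of the two sums therefore satisfy
$$G(v)_i\,G^*(w)_j=-\frac{(\varepsilon-\theta)^{i-j-1}}{\wp'(\varepsilon)}\qquad(1\le i,j\le n).$$
For $n=1$ this is the Carlitz product formula of [BP], with the normalization of $w$ described in §5.1.
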